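\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{pr}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Long-time behavior of phenotypic traits]{Long-time behavior of multidimensional phenotypic traits in hermaphroditic populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phenotypic evolution, sexual population model, Wasserstein distance, nonexpansive operator, asymptotic stability}
\subjclass[2020]{Primary 47J35; Secondary 47H09, 34G20, 92D15}

\begin{abstract}
We study the equation of Rudnicki and Zwole\'nski for the distribution of traits in a hermaphroditic population. They proved its asymptotic stability in dimension one under a strict contraction condition and a moment condition. We work in any dimension and assume only that the mating operator does not expand a Wasserstein distance $W_p$. Then either all solutions converge weakly to stationary measures, or the $p$-th moment of every solution tends to infinity. For $p=1$ the second case is impossible on a convex trait space containing no line. Examples show that the contraction constant is optimal, that the mean trait can be lost in the limit, and that on the whole line a tight solution can oscillate forever.
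\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of heritable traits in a hermaphroditic population. A trait is a point of a closed set $F\subset\R^d$. Parents with traits $x$ and $y$ have an offspring whose trait has a law $K(x,y,\cdot)$ with mean $(x+y)/2$. Starting from an individual-based model with random mating and constant rates, Rudnicki and Zwole\'nski \cite{RZ} obtained for the trait distribution the equation
\begin{equation}\label{eq}
\mu_t'=\cP\mu_t-\mu_t,
\end{equation}
where
\begin{equation}\label{P}
\cP\mu=\int_F\int_F K(x,y,\cdot)\,\mu(dx)\,\mu(dy).
\end{equation}

Their main result \cite[Theorem 3]{RZ} deals with $d=1$ and an interval $F$. Let $\cK(x,y,z)$ be the distribution function of $K(x,y,\cdot)$. They fix a mean $q$ and assume that
\begin{itemize}
\item[(i)] $\cK$ is absolutely continuous in $x$, and $\int_F|\partial_x\cK(a,y,z)-\partial_x\cK(b,y,z)|\,dz<1$ for all $a,b,y\in F$;
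\item[(ii)] there are $\alpha>1$, $L<1$ and $C\ge0$ such that $\int|x|^\alpha\,d\cP\mu\le C+L\int|x|^\alpha\,d\mu$ for all $\mu$ with mean $q$ and a finite moment of order $\alpha$.
\end{itemize}
Then all solutions with mean $q$ converge in the Wasserstein distance $W_1$ to one stationary measure. Condition (i) makes $\cP$ decrease distances strictly, and (ii) provides compact orbits. The case $d>1$ was left open.

Zwole\'nski \cite{Z} carried this theorem over to two-sex populations, with $d=1$ and analogues of both conditions. Much more is known when the offspring's trait is a random affine function of the parental traits. We refer to \cite{LT,GS} for equations of Tjon--Wu type, to \cite{DL,BLM} for the smoothing transform and its kinetic version, and to \cite{BDP} for additive noise in discrete time. Nonlinear rules are usually treated by a coupling with a contraction constant smaller than one; a recent instance is \cite[Section 3.1]{T}.

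Our main aim is to remove the three restrictions of \cite{RZ}: the dimension, the strictness in (i), and condition (ii). We assume only that $\cP$ does not expand some distance $W_p$ between measures with a given mean. For $d=p=1$ this is the non-strict form of (i). We prove that either every solution converges weakly to a stationary measure, or the $p$-th moment of every solution tends to infinity. In particular, the non-strict form of (i) alone forces all solutions to converge on every interval $F\ne\R$. On $F=\R$ they converge to stationary measures with finite mean exactly when one such measure exists. The same holds in every dimension for stochastically monotone kernels. We also replace (ii) by a condition which is necessary and sufficient for convergence in $W_p$, and so recover the theorem of \cite{RZ}.

These results are sharp in several respects. The constant $1$ in (i) cannot be increased. Weak convergence cannot be replaced by convergence in $W_1$. On the whole line, (i) does not imply convergence even for tight solutions.

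The method comes from the theory of nonexpansive maps. We adapt to convex transport costs the asymptotic regularity theorem of Ishikawa \cite{I} and the rate of Baillon and Bruck \cite{BB} (see also \cite{CSV}), which were proved for norms. We combine them with Opial's argument \cite{O} and a splitting of Brezis--Lieb type \cite{BL}. The closest abstract result known to us is that of Naldi and Savar\'e \cite[Theorem 6.9]{NS}. They prove weak convergence of bounded iterates of a $W_2$-nonexpansive map on a weakly closed set, assuming asymptotic regularity. Here asymptotic regularity is a conclusion. Moreover, for $p=1$ the set of measures with a given mean need not be weakly closed, so the limit can lie outside the set on which $\cP$ is assumed nonexpansive.

Section~\ref{s:model} fixes the assumptions. In Section~\ref{s:conv} we prove the convergence theorem and deduce asymptotic stability. Section~\ref{s:rm} translates the hypothesis into conditions on $K$ and gives applications, including one to assortative mating. Section~\ref{s:sharp} is devoted to sharpness, and the last section lists what remains open.

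\section{The model}\label{s:model}

\subsection{Inheritance}
Let $F\subset\R^d$ be closed and nonempty, and let $|\cdot|$ be any norm on $\R^d$. We write $\M$ for the set of Borel probability measures on $F$, and for $p\ge1$ we put
\[
m_p(\mu)=\int|x|^p\,d\mu,\quad \M_p=\{\mu\in\M: m_p(\mu)<\infty\},\quad \M_{p,q}=\Big\{\mu\in\M_p:\int x\,d\mu=q\Big\}.
\]
As in \cite{RZ}, a \emph{kernel} is a measurable family $K(x,y,\cdot)\in\M$, symmetric in $x,y\in F$, such that for some constant $c$
\[
\int|z|\,K(x,y,dz)\le c(1+|x|+|y|),\qquad \int z\,K(x,y,dz)=\frac{x+y}2 .
\]
Thus the operator \eqref{P} preserves each set $\M_{1,q}$. A measure $\mu$ is \emph{stationary} if $\cP\mu=\mu$.

\subsection{Wasserstein distances}
For $\mu,\nu\in\M_p$ let
\[
D(\mu,\nu)=W_p(\mu,\nu)^p=\min\E|X-Y|^p,
\]
where the minimum is taken over all pairs with $X\sim\mu$ and $Y\sim\nu$. We use the following facts from \cite[Chapters 4--6]{V}. The space $(\M_p,W_p)$ is complete and $\M_{p,q}$ is closed in it. Convergence in $W_p$ is equivalent to weak convergence together with uniform integrability of $|x|^p$. Sets on which $m_p$ is bounded are weakly relatively compact, and $m_p$ is weakly lower semicontinuous. We have $W_1(\mu,\nu)=\sup\int f\,d(\mu-\nu)$, the supremum being over $1$-Lipschitz functions. Finally, $D$ is jointly convex: for a probability measure $\lambda$,
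\begin{equation}\label{convex}
D\Big(\int\mu_\theta\,\lambda(d\theta),\int\nu_\theta\,\lambda(d\theta)\Big)\le\int D(\mu_\theta,\nu_\theta)\,\lambda(d\theta).
\end{equation}

\subsection{Solutions}\label{ss:sol}
Fix $p\ge1$ and $q$ with $\M_{p,q}\neq\emptyset$. Until the end of Section~\ref{s:conv}, $\cP\colon\M\to\M$ is any map with the following two properties.
\begin{itemize}
\item[(C)] If $\mu_n\to\mu$ in total variation, then $\cP\mu_n\to\cP\mu$ weakly.
\item[(N)] $\cP(\M_{p,q})\subset\M_{p,q}$, and $W_p(\cP\mu,\cP\nu)\le W_p(\mu,\nu)$ for $\mu,\nu\in\M_{p,q}$.
\end{itemize}
The operator \eqref{P} always satisfies (C), because it is $2$-Lipschitz in total variation. We call $\cP$ \emph{strict} if the inequality in (N) is strict for $\mu\ne\nu$. In that case $\M_{p,q}$ contains at most one stationary measure.

A \emph{solution} of \eqref{eq} is a continuous function $t\mapsto\mu_t\in\M_{p,q}$ such that
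\begin{equation}\label{duh}
\mu_t=e^{s-t}\mu_s+\int_s^te^{r-t}\,\cP\mu_r\,dr,\qquad 0\le s\le t.
\end{equation}
By \eqref{convex} and (N), the right-hand side with $s=0$ defines a contraction of the space $C([0,T],\M_{p,q})$ with constant $(1-e^{-T})^{1/p}$. Hence each $\mu_0\in\M_{p,q}$ gives a unique solution, which is the limit of Picard iterates. For two solutions we get in the same way
\[
e^tD(\mu_t,\nu_t)\le e^sD(\mu_s,\nu_s)+\int_s^te^rD(\mu_r,\nu_r)\,dr,
\]
and Gronwall's lemma yields
\begin{equation}\label{flow}
W_p(\mu_t,\nu_t)\le W_p(\mu_s,\nu_s),\qquad 0\le s\le t.
\end{equation}

\section{Convergence of solutions}\label{s:conv}

\subsection{The main theorem}

\begin{thm}\label{main}
Assume {\rm(C)} and {\rm(N)}. Then exactly one of the following cases occurs.

\noindent{\rm(A)} Every solution in $\M_{p,q}$ converges weakly to a stationary measure $\mu_\infty\in\M_p$, which may depend on $\mu_0$. The function $D(\mu_t,\mu_\infty)$ is nonincreasing, and
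\begin{equation}\label{defect}
\lim_{t\to\infty}D(\mu_t,\mu_\infty)=\lim_{t\to\infty}m_p(\mu_t)-m_p(\mu_\infty)<\infty.
\end{equation}
Moreover, $\Delta:=\sup_{s\ge0}D(\mu_0,\cP\mu_s)$ is finite, and
\begin{equation}\label{rate}
D(\mu_t,\cP\mu_t)\le\frac{\Delta}{\sqrt{\pi t}},\qquad t>0.
\end{equation}

\noindent{\rm(B)} For every solution in $\M_{p,q}$ we have $\lim_{t\to\infty}m_p(\mu_t)=\infty$.

Case {\rm(A)} occurs if $\M_{p,q}$ contains a stationary measure. It also occurs if $p=1$ and the closed convex hull of $F$ contains no line.
\end{thm}

If $p>1$, then in case (A) the convergence holds in $W_r$ for $1\le r<p$, so $\mu_\infty\in\M_{p,q}$. Thus for $p>1$ case (A) is equivalent to the existence of a stationary measure in $\M_{p,q}$. If this measure is unique, it attracts all solutions in $W_1$.

The proof rests on four lemmas. The first one uses only the convexity of $D$.

\begin{lem}\label{l:reg}
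If a solution satisfies $\liminf_{t\to\infty}m_p(\mu_t)<\infty$, then $W_p(\mu_t,\mu_{t+h})\to0$ as $t\to\infty$, for every $h>0$.
\end{lem}

\begin{proof}
By \eqref{flow}, the function $\delta(t)=D(\mu_t,\mu_{t+h})$ decreases to a limit $\delta_\infty$. Fix an integer $n\ge1$ and put $T=nh$. For $s\in[t,t+T]$ formula \eqref{duh} gives
\[
\mu_{t+T}=e^{-T}\mu_s+\big(e^{s-t-T}-e^{-T}\big)\mu_s+\int_s^{t+T}e^{r-t-T}\,\cP\mu_r\,dr.
\]
The same identity, with the same nonnegative weights, holds for the shifted solution $r\mapsto\mu_{r+h}$. Both $D(\mu_s,\mu_{s+h})$ and $D(\cP\mu_r,\cP\mu_{r+h})$ are at most $\delta(t)$. We average the two identities over $s=t,t+h,\dots,t+(n-1)h$ and apply \eqref{convex}. This gives
\[
\delta(t+T)\le e^{-T}D\Big(\frac1n\sum_{k=0}^{n-1}\mu_{t+kh},\ \frac1n\sum_{k=1}^{n}\mu_{t+kh}\Big)+(1-e^{-T})\,\delta(t).
\]
The two sums have $n-1$ terms in common. By \eqref{convex} and \eqref{flow}, the value of $D$ in the last formula is therefore at most $D(\mu_t,\mu_{t+T})/n\le D(\mu_0,\mu_T)/n$. Letting $t\to\infty$ we obtain
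\begin{equation}\label{ish}
\delta_\infty\le D(\mu_0,\mu_{nh})/n .
\end{equation}
Take $t_j\to\infty$ with $m_p(\mu_{t_j})$ bounded, and let $n_j=\lfloor t_j/h\rfloor$. By \eqref{flow} we have $W_p(\mu_{n_jh},\mu_{t_j})\le\max_{s\le h}W_p(\mu_0,\mu_s)$. So $D(\mu_0,\mu_{n_jh})$ is bounded, and \eqref{ish} gives $\delta_\infty=0$.
\end{proof}

\begin{lem}\label{l:split}
Suppose that $\nu_n\to\nu$ weakly and $m_p(\nu_n)\to m_p(\nu)+\ell<\infty$. Then $D(\rho,\nu_n)\to D(\rho,\nu)+\ell$ for every $\rho\in\M_p$.
\end{lem}

\begin{proof}
Let $\psi(x,y)=|x-y|^p-|y|^p$. For every $\eps>0$ there is $C_\eps$ such that $|\psi(x,y)|\le\eps|y|^p+C_\eps|x|^p$. Hence, if $X_n\sim\rho$ and $Y_n\sim\nu_n$, the variables $\psi(X_n,Y_n)$ are uniformly integrable. If in addition $(X_n,Y_n)\to(X,Y)$ in law, then
\begin{equation}\label{spl}
\E|X_n-Y_n|^p=\E\psi(X_n,Y_n)+m_p(\nu_n)\longrightarrow\E|X-Y|^p+\ell .
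\end{equation}
Optimal couplings of $\rho$ and $\nu_n$ form a tight sequence, and their limit points are couplings of $\rho$ and $\nu$. So \eqref{spl} gives $\liminf D(\rho,\nu_n)\ge D(\rho,\nu)+\ell$.

For the opposite bound, use Skorokhod's theorem to choose $Y_n\sim\nu_n$ converging almost surely to $Y\sim\nu$. Enlarge the probability space to find $X\sim\rho$ such that $(X,Y)$ is optimal, and apply \eqref{spl} with $X_n=X$.
\end{proof}

The next lemma gives weak continuity of $\cP$ even at limits which have lost a part of the mean.

\begin{lem}\label{l:cont}
Compactly supported measures are dense in $\M_{p,q}$. If $\nu_n\in\M_{p,q}$, $\sup_n m_p(\nu_n)<\infty$ and $\nu_n\to\nu$ weakly, then $\cP\nu_n\to\cP\nu$ weakly.
\end{lem}

\begin{proof}
Let $H$ be the smallest affine subspace which carries all measures from $\M_{p,q}$. The point $q$ lies in the interior, relative to $H$, of the convex hull of $F\cap H$. Otherwise some nonconstant affine function on $H$ would vanish at $q$ and be nonnegative on $F\cap H$, and its zero set would carry all of $\M_{p,q}$. Consequently, there is a finite set $E\subset F\cap H$ whose convex hull is a neighborhood of $q$ in $H$.

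Let $\rho_n\in\M_p$ be carried by $H$, with $m_p(\rho_n)$ bounded and with means $q_n\to q$. Put $\eps_n=|q_n-q|^{1/2}+1/n$. For large $n$ there is a probability measure $\eta_n$ on $E$ with mean $q+(1-\eps_n)(q-q_n)/\eps_n$. Then
\[
\tilde\rho_n=(1-\eps_n)\rho_n+\eps_n\eta_n\in\M_{p,q},\qquad W_p(\rho_n,\tilde\rho_n)+\|\rho_n-\tilde\rho_n\|_{TV}\to0 .
\]
Taking for $\rho_n$ a given measure from $\M_{p,q}$ conditioned on $\{|x|\le n\}$, we obtain the first claim.

For the second one, choose $Y_n\sim\nu_n$ converging almost surely to $Y\sim\nu$. Let $\rho_n$ be the law of the variable equal to $Y$ when $|Y_n-Y|\le1$, and to $Y_n$ otherwise. Then $\rho_n$ is carried by $H$, $W_p(\rho_n,\nu_n)\to0$, and $\rho_n\to\nu$ in total variation. The corrected measures $\tilde\rho_n$ have the same properties and belong to $\M_{p,q}$. Now $\cP\tilde\rho_n\to\cP\nu$ weakly by (C), while $W_p(\cP\tilde\rho_n,\cP\nu_n)\to0$ by (N).
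\end{proof}

The last lemma is the estimate of Baillon and Bruck, with a convex cost in place of a norm.

\begin{lem}\label{l:rate}
If $\Delta=\sup_sD(\mu_0,\cP\mu_s)$ is finite, then \eqref{rate} holds.
\end{lem}

\begin{proof}
For $0\le s\le t$ put $a(s,t)=D(\mu_s,\mu_t)$ and $b(s,t)=D(\mu_s,\cP\mu_t)$. From \eqref{convex}, \eqref{duh} and (N) we get
\begin{equation}\label{ab}
a(s,t)\le\int_s^te^{r-t}b(s,r)\,dr,\qquad b(s,t)\le e^{-s}\Delta+\int_0^se^{r-s}a(r,t)\,dr.
\end{equation}
Let $\Pi$ and $\Pi'$ be independent Poisson processes of rate one, and set
\[
\hat a(s,t)=\Delta\,\E\sgn(\Pi'_t-\Pi_s),\qquad \hat b(s,t)=\Delta\,\E\sgn(\Pi'_t-\Pi_s+1).
\]
Then $\partial_t\hat a=\hat b-\hat a$, $\partial_s\hat b=\hat a-\hat b$, $\hat a(s,s)=0$ and $\hat b(0,t)=\Delta$. So $\hat a$ and $\hat b$ satisfy \eqref{ab} with equalities. Let $M$ be the maximum of $(b-\hat b)^+$ over $0\le s\le t\le T$. The first inequality gives $a-\hat a\le M$, and then the second gives $M\le(1-e^{-T})M$. Thus $b\le\hat b$.

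By symmetry, $\hat b(t,t)=\Delta\,\Pb(\Pi'_t-\Pi_t\in\{0,1\})$. Fourier inversion and the substitution $u=\sin(\theta/2)$ show that this probability equals
\[
\frac1\pi\int_0^\pi(1+\cos\theta)e^{-2t(1-\cos\theta)}\,d\theta=\frac4\pi\int_0^1\sqrt{1-u^2}\,e^{-4tu^2}\,du\le\frac1{\sqrt{\pi t}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two cases exclude each other. Suppose that (B) fails. By \eqref{flow}, every solution then satisfies $\liminf m_p(\mu_t)<\infty$. Fix a solution, and take any $t_n\to\infty$ and $\nu$ such that
\begin{equation}\label{sub}
\mu_{t_n}\to\nu\ \text{ weakly},\qquad m_p(\mu_{t_n})\to m_p(\nu)+\ell<\infty .
\end{equation}
For $s\ge0$ and $h>0$, inequality \eqref{flow} and Lemma~\ref{l:reg} give
\[
W_p(\mu_{s+h},\mu_{t_n})\le W_p(\mu_{s+h},\mu_{t_n+h})+W_p(\mu_{t_n+h},\mu_{t_n})\le W_p(\mu_s,\mu_{t_n})+o(1).
\]
We let $n\to\infty$ and use Lemma~\ref{l:split} on both sides. The term $\ell$ cancels, and we obtain
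\[
D(\mu_{s+h},\nu)\le D(\mu_s,\nu).
\]
Note that we did not need $\nu$ to be stationary or to have mean $q$.

It follows that $m_p(\mu_t)$ is bounded. Hence the orbit is tight, and each weak limit point $\nu$ at infinity satisfies \eqref{sub} along some sequence. In particular, $D(\mu_t,\nu)$ decreases to a limit $r(\nu)$. Let $\nu'$ be another limit point. Applying Lemma~\ref{l:split} along \eqref{sub} with $\rho=\nu$ and $\rho=\nu'$, we find
\[
r(\nu)=\ell,\qquad r(\nu')=D(\nu,\nu')+r(\nu).
\]
Exchanging $\nu$ and $\nu'$ gives $D(\nu,\nu')=0$. So $\mu_t$ converges weakly to some $\mu_\infty\in\M_p$. Since $\ell=r(\mu_\infty)$ for every sequence as in \eqref{sub}, we also get \eqref{defect}.

We have $W_p(\mu_0,\cP\mu_s)\le W_p(\mu_0,\cP\mu_0)+W_p(\mu_0,\mu_s)$. Thus $\Delta<\infty$, and Lemma~\ref{l:rate} gives \eqref{rate}. Therefore $\cP\mu_t\to\mu_\infty$ weakly, and $\cP\mu_\infty=\mu_\infty$ by Lemma~\ref{l:cont}. This proves (A).

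A stationary measure in $\M_{p,q}$ is a constant solution, so it excludes (B). Finally, suppose that the closed convex hull of $F$ contains no line. Its recession cone is then pointed, so there is a linear function $\varphi$ which exceeds $1$ on all unit vectors of this cone. The function $|x|-\varphi(x)$ is bounded above on $F$. Indeed, if it tended to infinity along $x_n\in F$, a limit point $u$ of $x_n/|x_n|$ would lie in the cone and satisfy $\varphi(u)\le1$. Hence $m_1$ is bounded on $\M_{1,q}$, which excludes (B) for $p=1$.
\end{proof}

\subsection{Asymptotic stability}
We now identify the exact replacement for condition (ii), together with a test of Foster--Lyapunov type for it.

\begin{col}\label{c:stab}
Assume {\rm(C)} and {\rm(N)}. All solutions in $\M_{p,q}$ converge in $W_p$ if and only if
\begin{equation}\tag{U}
\lim_{R\to\infty}\liminf_{t\to\infty}\int_{|x|>R}|x|^p\,d\mu_t=0
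\end{equation}
for every compactly supported $\mu_0\in\M_{p,q}$. If moreover $\cP$ is strict, the common limit is the unique stationary measure in $\M_{p,q}$.

Condition {\rm(U)} holds if there are $C\ge0$ and continuous functions $V,G\colon F\to[0,\infty)$ such that $G(x)/|x|^p\to\infty$ as $|x|\to\infty$ and
\begin{equation}\tag{L}
\int V\,d\cP\mu+\int G\,d\mu\le\int V\,d\mu+C
\end{equation}
for all $\mu\in\M_{p,q}$ with $\int V\,d\mu<\infty$.
\end{col}

\begin{proof}
Convergence in $W_p$ implies (U). Conversely, (U) excludes case (B). Let $\mu_0$ have compact support, and let $\ell$ be the limit in \eqref{defect}. For each $R$,
\[
\int_{|x|>R}|x|^p\,d\mu_t\ge m_p(\mu_t)-\int\min(|x|,R)^p\,d\mu_t,
\]
and the limit of the right-hand side is at least $\ell$. So $\ell=0$, and $\mu_t$ converges in $W_p$. By \eqref{flow} and the density in Lemma~\ref{l:cont}, every solution satisfies the Cauchy condition as $t\to\infty$. Its limit belongs to $\M_{p,q}$ and is stationary by Theorem~\ref{main}.

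Assume (L), let $\mu_0$ have compact support, and put $v(t)=\int V\,d\mu_t$. By induction, the Picard iterates started from the constant function $\mu_0$ satisfy the bound $v(t)\le v(0)+Ct$. By lower semicontinuity, so does the solution. Now \eqref{duh} and (L) give $v'\le C-\int G\,d\mu_t$ almost everywhere. Since $v\ge0$, we get $\liminf_{t\to\infty}\int G\,d\mu_t\le C$, which implies (U).
\end{proof}

Condition (ii) is the special case of (L) with $V=|x|^\alpha$ and $G=(1-L)|x|^\alpha$. Condition (i) gives (N) and strictness for $p=1$ by \cite[Lemmas 2 and 3]{RZ}. Thus Corollary~\ref{c:stab} contains \cite[Theorem 3]{RZ}.

\section{The case of random mating}\label{s:rm}

\subsection{Conditions on the kernel}
Let now $\cP$ be given by \eqref{P}. If $d=1$ and $F$ is an interval, we put
\[
Q_{a,a'}^y(z)=\frac{\cK(a',y,z)-\cK(a,y,z)}{a'-a},\qquad \kappa(K)=\sup\int_\R\big|Q^y_{a,a'}(z)-Q^y_{b,b'}(z)\big|\,dz,
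\]
where the supremum is over $y\in F$ and over $a<a'$, $b<b'$ in $F$. Averaging (i) over $[a,a']\times[b,b']$ shows that (i), even with $\le$ in place of $<$, implies $\kappa(K)\le1$. No smoothness is needed to define $\kappa$.

If $F\subset\R^d$ is a product of closed intervals, we call $K$ \emph{monotone} if $K(x,y,\cdot)$ is stochastically nondecreasing in $x$ for the coordinatewise order. For monotone kernels we use the norm $|x|=\sum_i|x_i|$.

\begin{thm}\label{t:rm}
Let $F\subset\R^d$ be a product of closed intervals. Assume that $d=1$ and $\kappa(K)\le1$, or that $d\ge1$ and $K$ is monotone.

\noindent{\rm(a)} If $F$ contains no line, then every solution in $\M_1$ converges weakly to a stationary measure in $\M_1$.

\noindent{\rm(b)} If $F$ contains a line, the same conclusion holds if and only if $\M_1$ contains at least one stationary measure. Otherwise $m_1(\mu_t)\to\infty$ for every solution.
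\end{thm}

For bounded $F$ the convergence holds in $W_1$. For $F=[0,\infty)^d$, formula \eqref{defect} says that $W_1(\mu_t,\mu_\infty)$ decreases to $|q-q_\infty|$, where $q_\infty$ is the mean of $\mu_\infty$.

The theorem follows from the next proposition. Its first part is the form which condition (i) takes in an arbitrary dimension. Its second part is related to the principle of Crandall and Tartar \cite{CT} that conservative order preserving maps are nonexpansive in $L^1$.

\begin{pr}\label{p:ker}
For $y\in F$ and a $1$-Lipschitz function $f$, let $g_{f,y}(x)=2\int f(z)\,K(x,y,dz)$.

\noindent{\rm(a)} For any closed $F$ and any norm, {\rm(N)} holds with $p=1$ for all $q$ if and only if each $g_{f,y}$ is the sum of an affine function and a $1$-Lipschitz function.

\noindent{\rm(b)} If $K$ is monotone, then
\begin{equation}\label{half}
W_1\big(K(x,y,\cdot),K(x',y,\cdot)\big)\le\tfrac12|x-x'|,
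\end{equation}
and $\cP$ is nonexpansive on the whole space $\M_1$.

\noindent{\rm(c)} If $d=1$ and $F$ is an interval, the condition in {\rm(a)} is equivalent to $\kappa(K)\le1$. If $F$ is unbounded, it is also equivalent to the monotonicity of $K$.
\end{pr}

\begin{proof}
(a) As in \cite{RZ}, the symmetry of $K$ gives, with $\bar\mu=(\mu+\nu)/2$,
\begin{equation}\label{bil}
\int f\,d(\cP\mu-\cP\nu)=\int\Big(\int g_{f,y}\,d(\mu-\nu)\Big)\bar\mu(dy).
\end{equation}
If $\mu$ and $\nu$ have equal means, affine functions do not contribute to the inner integral. So the condition is sufficient.

Conversely, equip the finitely supported signed measures of zero mass with the norm $\|\sigma\|=\sup\int f\,d\sigma$, taken over $1$-Lipschitz $f$. Let such a $\sigma$ have zero mean and $|\sigma|(F)=1$. Apply (N) and \eqref{bil} to the two measures $(1-\eps)\delta_y+\eps|\sigma|\pm\eps\sigma$, divide by $2\eps$, and let $\eps\to0$. This gives $\int g_{f,y}\,d\sigma\le\|\sigma\|$. By the Hahn--Banach theorem, this functional extends with norm at most one to measures with arbitrary mean. The extension is integration against a $1$-Lipschitz function $g$. The difference $g_{f,y}-g$ annihilates all $\sigma$ with zero mass and zero mean, so it is affine.

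(b) If $x\le x'$, Strassen's theorem \cite{S} provides $Z\sim K(x,y,\cdot)$ and $Z'\sim K(x',y,\cdot)$ with $Z\le Z'$. Then $\E|Z'-Z|=\sum_i\E(Z_i'-Z_i)=|x'-x|/2$. In general we pass through the coordinatewise minimum of $x$ and $x'$, and obtain \eqref{half}. So each $g_{f,y}$ is $1$-Lipschitz, and \eqref{bil} applies to all $\mu,\nu\in\M_1$.

(c) Integration by parts shows that the slope of the chord of $g_{f,y}$ over $[a,a']$ equals $-2\int f'Q^y_{a,a'}\,dz$. Hence $\kappa(K)\le1$ means that any two chord slopes of any $g_{f,y}$ differ by at most $2$. This is the condition in (a).

Let $F$ be unbounded and $\kappa(K)\le1$. Fix $y$ and $a<a'$, and write $Q=Q^y_{a,a'}$. Every difference quotient has integral $-1/2$, and $|Q^y_{b,b'}|\le1/(b'-b)$. We split the integral defining $\kappa$ at $|z|=R$ and let $b'-b\to\infty$. This yields
\[
\int_{|z|\le R}|Q|\,dz+\Big|\int_{|z|>R}Q\,dz+\frac12\Big|\le1 .
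\]
Letting $R\to\infty$ we get $\int|Q|\,dz\le\frac12=-\int Q\,dz$. Thus $Q\le0$, and $K$ is monotone. The converse follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rm}]
By Proposition~\ref{p:ker}, condition (N) holds with $p=1$ for every $q$. So (a) follows from Theorem~\ref{main}. In (b) the kernel is monotone, and therefore \eqref{flow} holds also for solutions with different means. A single stationary measure in $\M_1$ thus excludes case (B) for every $q$. If there is no such measure, case (A) is excluded for every $q$.
\end{proof}

\begin{rem}
Suppose that $(x,y)\mapsto K(x,y,\cdot)$ is continuous in total variation, for instance that $K$ has a density continuous in $(x,y)$. By Skorokhod's theorem, $\mu_t\to\mu_\infty$ weakly implies $\cP\mu_t\to\cP\mu_\infty$ in total variation. By \eqref{duh}, the convergence in Theorem~\ref{t:rm} then also holds in total variation.
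\end{rem}

\subsection{Examples}

\begin{example}[Several correlated traits]\label{e:mon}
Let $F$ be a product of intervals, and let the offspring's trait $Z\in F$ have coordinates $Z_i=g_i(x_i,y_i,\omega)$. We assume that each $g_i$ is nondecreasing in its first two arguments and has expectation $(x_i+y_i)/2$. The noise $\omega$ is common to all coordinates, so they can be correlated in any way. The (symmetrized) kernel is monotone, and Theorem~\ref{t:rm} applies. This covers additive and multiplicative noise. It also covers recombination, where a random set of coordinates comes from one parent and the rest from the other, and where stationary measures with a given mean are not unique.

If all $g_i$ are strictly increasing in both arguments, then $\cP$ is strict. Indeed, let $(X,X')$ be an optimal coupling of distinct $\mu,\nu\in\M_{1,q}$, and let $(Y,Y')$ be an independent copy of it. The coordinates of the two offspring differ by
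\[
\big[g_i(X_i,Y_i,\omega)-g_i(X_i',Y_i,\omega)\big]+\big[g_i(X_i',Y_i,\omega)-g_i(X_i',Y_i',\omega)\big].
\]
Each bracket has mean absolute value $\E|X_i-X_i'|/2$. Since the means agree, $X_i-X_i'$ takes both signs for some $i$. For this $i$ the brackets have opposite signs with positive probability, so $W_1(\cP\mu,\cP\nu)<W_1(\mu,\nu)$.
\end{example}

\begin{example}[Noise depending on all traits]
Let the norm be Euclidean and $Z=(x+y)/2+\xi(x,y)$, where $\xi(x,y)$ is a measurable family of centered, square integrable random vectors. Suppose that for some $c\in\R$
\[
\E|\xi(x,y)-\xi(x',y')|^2\le\tfrac14|x-x'|^2+\tfrac14|y-y'|^2+c\,\langle x-x',y-y'\rangle .
\]
Take two independent optimal couplings of $\mu,\nu\in\M_{2,q}$, as in Example~\ref{e:mon}. The vectors $X-X'$ and $Y-Y'$ are independent and centered. Hence the midpoints and the noise each contribute at most $W_2^2(\mu,\nu)/2$ to $\E|Z-Z'|^2$, and (N) holds with $p=2$.

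This applies to $\xi=\sigma(x,y)\eta$, where $\eta$ is centered with identity covariance and the matrix $\sigma$ is $\frac12$-Lipschitz on $\R^{2d}$ in the Hilbert--Schmidt norm. The borderline constant $\frac12$, at which the estimate gives no strict contraction, is allowed. The coupling is that of Tanaka \cite{Ta}, and Maxwell molecules with isotropic scattering correspond to $\xi=\frac12|x-y|\omega$ with $\omega$ uniform on the unit sphere.
\end{example}

\begin{example}[Assortative mating by rank]
Let $d=1$ and let $K$ be monotone. Suppose that partners are chosen according to their ranks in the population. Precisely, fix random variables $U_1,U_2$, uniform on $(0,1)$ and with an arbitrary joint law, and put
\[
\cP\mu=\E\,K\big(\mu^{-1}(U_1),\mu^{-1}(U_2),\cdot\big),
\]
where $\mu^{-1}$ is the quantile function. Independent ranks give random mating, and $U_1=U_2$ gives complete assortment. The mean is preserved. By \eqref{half},
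\[
W_1(\cP\mu,\cP\nu)\le\int_0^1|\mu^{-1}(u)-\nu^{-1}(u)|\,du=W_1(\mu,\nu).
\]
Weak convergence implies convergence of quantiles almost everywhere, so \eqref{half} also gives (C). Hence both parts of Theorem~\ref{t:rm} hold for this model, with the same proof, whatever the strength of assortment.
\end{example}

\section{Sharpness of the results}\label{s:sharp}

\subsection{The constant in condition (i)}

\begin{pr}
For every $\eps>0$ there is a kernel on $F=[-3,3]$, with $\cK$ Lipschitz in $x$ and $\kappa(K)\le1+\eps$, for which \eqref{eq} has nonconstant periodic solutions.
\end{pr}

\begin{proof}
We first define two kernels on $S=\{\pm1,\pm2,\pm3\}$. Let $K_0(x,y,\cdot)=(\delta_x+\delta_y)/2$. Say that the modulus $i$ \emph{beats} $i-1$, with indices taken modulo $3$. If $xy<0$ and $|x|\ne|y|$, let $w$ be the winner of $|x|$ and $|y|$, and let $K_1(x,y,\cdot)$ be the measure on $\{-w,w\}$ with mean $(x+y)/2$. It exists because $|x+y|/2\le1$. For the other pairs put $K_1=K_0$.

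We extend both kernels to $F\times F$ by piecewise bilinear interpolation, which preserves the condition on the mean. The kernel $K_0$ is monotone, so $\kappa(K_0)\le1$. The difference quotients of $K_1$ are bounded by $1$, so $\kappa(K_1)\le12$. Thus $K=(1-\theta)K_0+\theta K_1$ with $\theta\in(0,1)$ has $\kappa(K)\le1+11\theta$.

Measures of the form $\sum_{i=1}^3u_i(\delta_i+\delta_{-i})/2$ form an invariant set. On this set the signs of the parents are independent of their moduli and are opposite with probability $1/2$. So \eqref{eq} becomes the rock--scissors--paper system
\[
u_i'=\tfrac\theta2\,u_i(u_{i-1}-u_{i+1}).
\]
It conserves $u_1u_2u_3$. Inside the simplex, the level sets other than the center are closed curves without equilibria, and hence periodic orbits.
\end{proof}

\subsection{Additive noise on the whole line}
In \cite[Example 2]{RZ} stability was proved for additive noise with a positive density and finite variance. The next result gives the exact range, and shows that case (B) can contain tight solutions without a limit. Related weighted sums in discrete time were studied in \cite{BDP}.

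\begin{pr}\label{p:add}
Let $F=\R$ and $Z=(x+y)/2+B$, where $\E|B|<\infty$ and $\E B=0$.

\noindent{\rm(a)} If $\E|B|\log^+|B|<\infty$, then each $\M_{1,q}$ contains a stationary measure which attracts all solutions with mean $q$ in $W_1$. Otherwise $m_1(\mu_t)\to\infty$ for every solution.

\noindent{\rm(b)} There is a variable $B$ such that {\rm(i)} holds and the solution starting from $\delta_0$ is tight but does not converge weakly.
\end{pr}

\begin{proof}
We use the tree representation of McKean \cite{M}. To each vertex $v$ of the infinite rooted binary tree attach a copy $B_v$ of $B$ and a standard exponential time $\tau_v$, all independent. Let $n(v)$ be the generation of $v$, and let $T_v$ be the sum of the times on the path from the root to $v$, both ends included. Conditioning on the time at the root shows that the law of the almost surely finite sum
\[
X_t=\sum_{v:\,T_v\le t}2^{-n(v)}B_v
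\]
is the solution starting from $\delta_0$. For a general $\mu_0$, one adds to $X_t$ a random convex combination of samples from $\mu_0$.

Put $\beta_n=\E[B;|B|>2^n]$. For $n(v)=n$ write $B_v=B_v'+B_v''-\beta_n$, where $B_v'=B_v\mathbf 1_{\{|B_v|>2^n\}}$. Then $B_v''$ is centered. Let $X_t=X_t'+X_t''-R_t$ be the corresponding decomposition. We have
\[
\sum_{n\ge0}2^n\,\Pb(|B|>2^n)\le2\,\E|B|,\qquad \sum_{n\ge0}2^{-n}\,\E[B^2;|B|\le2^n]\le2\,\E|B|.
\]
By the first bound only finitely many $B_v'$ are nonzero, so $X_t'$ converges almost surely. By the second bound and orthogonality, $X_t''$ converges in $L^2$. Finally, let $\Pi_t$ be the number of vertices with $T_v\le t$ on a uniformly chosen infinite ray. It has the Poisson law with mean $t$, and
\begin{equation}\label{Rt}
R_t=\E\big[s_{\Pi_t}\,\big|\,(\tau_v)_v\big],\qquad s_n=\beta_0+\dots+\beta_{n-1}.
\end{equation}

(a) If $\E|B|\log^+|B|<\infty$, then $\sum_n\E[|B|;|B|>2^n]<\infty$. So $X_t'$ and $R_t$ converge in $L^1$, and the family $(X_t)$ is uniformly integrable. This gives (U) for every compactly supported $\mu_0$. By Example~\ref{e:mon} the operator $\cP$ is strict, and Corollary~\ref{c:stab} applies.

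Conversely, let $\nu\in\M_1$ be stationary. After a translation we may assume that it is centered. For each $n$ it is the law of $\sum_{n(v)<n}2^{-n(v)}B_v$ plus an independent centered variable. The Marcinkiewicz--Zygmund inequality $\E(\sum\zeta_j^2)^{1/2}\le C\,\E|\sum\zeta_j|$ for independent centered $\zeta_j$ shows that $M=\sup_v2^{-n(v)}|B_v|$ is integrable. Choose $r_0>0$ with $\Pb(M>r_0)\le1/2$. By independence,
\[
\sum_n2^n\,\Pb(|B|>2^nr)\le\frac{\Pb(M>r)}{\Pb(M\le r)}\le2\,\Pb(M>r),\qquad r\ge r_0.
\]
Integration in $r$ gives $\sum_n\E(|B|-2^nr_0)^+<\infty$, that is, $\E|B|\log^+|B|<\infty$. Theorem~\ref{t:rm}(b) completes the proof of (a).

(b) For $z\ge z_0$ put $u=\log_2z$, $\gamma(z)=\cos(\ln u)/u$, and
\[
h(\pm z)=\frac2{z^2u^2}\mp\frac{\gamma'(z)}{2z}.
\]
Since $|\gamma'(z)|\le3/(zu^2)$, these tails are positive, and their mass and first absolute moment tend to zero as $z_0\to\infty$. So for large $z_0$ we can extend $h$ to a positive continuous probability density with zero mean. Let $B$ have this density. Then $\partial_x\cK(x,y,z)=-\frac12h(z-\frac{x+y}2)$, and (i) holds because $h>0$.

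For large $n$ we have $\beta_n=\gamma(2^n)=\cos(\ln n)/n$. Therefore $s_n=c+\sin\ln n+o(1)$ for some constant $c$. Since $\Pi_t/t\to1$ in probability, \eqref{Rt} gives $\E|R_t-c-\sin\ln t|\to0$. Thus $X_t+\sin\ln t$ converges in probability. The solution is tight, and its limit points are the translates of one measure by all numbers from $[-1,1]$.
\end{proof}

\subsection{Loss of the mean and the rate}
Loss of the mean is familiar from the smoothing transform \cite{DL} and from models of cluster growth \cite{Sch}. The next example shows that it can occur even when $\cP$ is strict and has a stationary measure with the given mean. So weak convergence in Theorem~\ref{t:rm} cannot be improved to convergence in $W_1$, and (U) cannot be replaced by the existence of a stationary measure.

\begin{example}\label{e:loss}
Let $F=[0,\infty)$ and $w(x)=(x-1)^+$. Let $\Theta>0$ satisfy $\E\Theta=1/2$ and $\lambda:=2\E\sqrt\Theta<1$. For instance, $\ln\Theta$ may be normal with mean $-2-\ln2$ and variance $4$. Put
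\[
Z=\tfrac12\big(\min(x,1)+\min(y,1)\big)+A,\qquad A=\Theta\big(w(x)+w(y)\big).
\]
By Example~\ref{e:mon}, the kernel is monotone and $\cP$ is strict. The measure $\delta_q$ is stationary for each $q\in[0,1]$.

We have $A-\sqrt A\le w(Z)\le A$. Hence $a(t)=\int\sqrt w\,d\mu_t$ and $b(t)=\int w\,d\mu_t$ satisfy $a'\le-(1-\lambda)a$ and $b'\ge-\lambda a$. So $\mu_\infty$ is carried by $[0,1]$, and its mean is
\[
q_\infty=\lim_{t\to\infty}\int\min(x,1)\,d\mu_t=q-\lim_{t\to\infty}b(t)\le q-b(0)+\frac{\lambda\,a(0)}{1-\lambda}.
\]
For $0<q\le1$ and $\mu_0=(1-q/R)\delta_0+(q/R)\delta_R$, the right-hand side tends to zero as $R\to\infty$. Thus for large $R$ the solution has mean $q$ but does not converge to $\delta_q$.
\end{example}

\begin{example}
The order $t^{-1/2}$ in \eqref{rate} is attained for $p=1$. On $[0,\infty)$ take the monotone kernel $K(x,y,\cdot)=\frac12\delta_0+\frac14\delta_{2x}+\frac14\delta_{2y}$, and let $\mu_0=\delta_1$. The operator $\cP$ is affine, so
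\[
\mu_t=\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,\cP^n\delta_1,\qquad \cP^n\delta_1=2^{-n}\delta_{2^n}+(1-2^{-n})\delta_0 .
\]
The integral of $\min(x,2^k)$ against $\cP^n\delta_1$ equals $\min(1,2^{k-n})$. It is nonincreasing in $n$ and drops by $1/2$ between $n=k$ and $n=k+1$. With $k=\lfloor t\rfloor$ we obtain
\[
W_1(\mu_t,\cP\mu_t)\ge\tfrac12e^{-t}t^k/k!\sim(8\pi t)^{-1/2}.
\]
\end{example}

\section{Conclusion}

We have shown that the convergence of trait distributions requires neither a one-dimensional trait, nor a strict contraction, nor compactness in the Wasserstein distance. For a nonexpansive mating operator, the only obstruction is divergence of the corresponding moment. For $p=1$, conservation of the mean rules this out on every convex trait space which contains no line.

Some questions are not settled here. When the mean is lost, Example~\ref{e:loss} shows that the limit depends on more than $q$, and we have no formula for it. Estimate \eqref{rate} bounds the speed of the evolution, not the distance to the limit. Finally, our treatment of assortative mating covers choice by rank only. For the models of \cite{RZ} based on a preference function we have no analogue of (N), and their long-time behavior is beyond the present method.

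\end{document}
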